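\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\aA}{\mathcal A}
\newcommand{\aB}{\mathcal B}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\tB}{\tilde{\mathcal B}}
\newcommand{\tG}{\tilde G}
\newcommand{\tR}{\tilde R}
\newcommand{\tM}{\tilde M}
\newcommand{\tP}{\tilde P}
\newcommand{\ts}{\tilde s}
\newcommand{\End}{\mathcal L}
\newcommand{\vtensor}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
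\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\com}{com}
\DeclareMathOperator{\QCA}{QCA}

\title{The Extension Problem for Dualities\\ of Spin Systems with Compact Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a locality preserving isomorphism between the algebras of symmetric operators of two quantum spin systems extends to all operators, for arbitrary compact on-site symmetry groups and in every dimension. In dimension at least two it always extends if its tails are summable, and this condition is sharp. For chains with a connected symmetry group and uniformly decaying tails, the only obstruction is a Kennedy--Tasaki twist.

\medskip\noindent
\emph{Key words:} duality; quantum cellular automaton; compact group; factor system

\noindent
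\emph{2020 Mathematics Subject Classification:} 46L55; 46L60; 82B20
\end{abstract}

\section{Introduction}

Dualities are a basic means of relating the phases of quantum lattice models. The oldest one, due to Kramers and Wannier~\cite{KW}, acts on a chain of qubits by
\begin{equation}\label{eq:KW}
X_j\mapsto Z_jZ_{j+1},\qquad Z_jZ_{j+1}\mapsto X_{j+1}.
\end{equation}
This is a locality preserving automorphism of the algebra of operators invariant under the global spin flip. It can exchange order and disorder because it does not extend to a locality preserving automorphism of the whole chain, that is, to a \emph{quantum cellular automaton} (QCA). The \emph{extension problem}, as formulated by Jones, Schatz, and Williamson~\cite[Question~1.1]{JSW}, asks which isomorphisms between algebras of symmetric operators extend, and in how many ways. They solve it for isomorphisms of bounded spread between chains with a fusion category symmetry, which includes finite groups. Both they and Ma, Li, and Cheng~\cite{MLC} list dualities in higher dimensions as an open problem.

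In this article we solve the extension problem for all compact on-site symmetry groups and all lattices $\Z^d$. We also allow dualities to have tails, as is necessary once they are composed with a time evolution. For $d\ge2$ every duality with summable tails extends, uniquely up to the symmetry, whereas every non-summable rate of decay admits a counterexample. For $d=1$ and uniform tails there are exactly two obstructions. If the group $G$ is connected, they reduce to one class in $H^2(\widehat{Z(G)},\T)$, and every class occurs. In particular, \eqref{eq:KW} has no analogue for $\mathrm U(1)$ or $\mathrm{SU}(n)$.

The closest earlier work is based on the DHR bimodules of Jones~\cite{Jones}, a lattice version of the superselection theory of Doplicher, Haag, and Roberts~\cite{DHR,DR}. For finite groups and bounded spread, our theorem for $d\ge2$ is what that theory leads one to expect, and our contribution concerns infinite groups and tails. In these cases the finite, strictly localized bases used in~\cite{Jones,JSW} are not available. We work instead in the tracial von Neumann closures. This requires showing that dualities preserve the trace, which is not automatic, since the symmetric algebra of an infinite group has many traces. Two further ideas are borrowed: moving a compensating charge to infinity goes back to~\cite{DHR}, and treating tails on a chain by near inclusions is due to Ranard, Walter, and Witteveen~\cite{RWW}, who considered chains without symmetry.

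Several recent articles deal with neighboring questions. Duality operators on chains are studied in~\cite{JY,SS}, and the recovery of a finite symmetry from its symmetric operators in~\cite{Xue}. Bosgoed, Verstraete, and Lootens~\cite{BVL} construct dual models for Lie group symmetries by gauging, and higher-form symmetries are treated in~\cite{IWFS}. Gauged and higher-form models are outside our setting, in which both sides of a duality are tensor products of finite-dimensional sites with an on-site group action.

\subsection*{Organization of the article}

Section~\ref{sec:pre} fixes the setting and states the results that we quote. In Section~\ref{sec:fac} we use factor systems to attach a dual 2-cocycle to an isomorphism of fixed point algebras and to lift the isomorphism when this cocycle is trivial (Lemma~\ref{lem:lift}). Section~\ref{sec:high} contains the extension theorem for $d\ge2$ (Theorem~\ref{thm:high}), the resulting exact sequence for groups of QCA (Corollary~\ref{cor:seq}), and an example showing that summability is necessary (Theorem~\ref{thm:sharp}). In Section~\ref{sec:chain} we give a necessary and sufficient condition for chains (Theorem~\ref{thm:chain}). Section~\ref{sec:conn} evaluates it for connected groups (Theorem~\ref{thm:conn}).

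\section{Preliminaries and notation}\label{sec:pre}

{\bf About groups.}
For a compact group $G$ let $\Rep G$ be the category of finite-dimensional unitary representations $(\sigma,V_\sigma)$, and let $\Irr(G)$ be a set of representatives of the irreducible ones. Families of operators indexed by $\Irr(G)$ are always extended to $\Rep G$ so as to commute with intertwiners. A \emph{dual $2$-cocycle} is a family of unitaries $\Omega(\sigma,\pi)$ on $V_\sigma\otimes V_\pi$ such that
\[
\Omega(\sigma\otimes\pi,\rho)\,(\Omega(\sigma,\pi)\otimes1)=\Omega(\sigma,\pi\otimes\rho)\,(1\otimes\Omega(\pi,\rho)).
\]
It is \emph{cohomologous} to $k(\sigma\otimes\pi)^*\Omega(\sigma,\pi)(k(\sigma)\otimes k(\pi))$ for each family of unitaries $k(\sigma)$, and a \emph{coboundary} if it is cohomologous to $1$. Let $Z$ be the center of $G$ and $\chi_\sigma\in\hat Z$ the central character of $\sigma\in\Irr(G)$. Each 2-cocycle $c\colon\hat Z\times\hat Z\to\T$ gives a dual 2-cocycle $c(\chi_\sigma,\chi_\pi)$, again denoted by $c$. We need two facts.
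\begin{enumerate}
\item[(G1)] A dual 2-cocycle that is \emph{symmetric}, i.e., satisfies $\Omega(\sigma,\pi)=\Omega(\pi,\sigma)_{21}$, is a coboundary, and conversely (see~\cite{Was2} and~\cite[Section~1]{NT}).
\item[(G2)] Suppose that $\tG$ is a compact connected group and that $F\colon\Rep G\to\Rep\tG$ is a unitary monoidal equivalence. By Neshveyev and Tuset~\cite{NT}, $G\cong\tG$ and the group of unitary monoidal autoequivalences of $\Rep G$ is $H^2(\hat Z,\T)\rtimes\mathrm{Out}(G)$. Hence, if $F(\sigma)$ acts on $V_\sigma$ and $F$ is the identity on intertwiners, then the tensor structure of $F$ is cohomologous to a 2-cocycle $c$ on $\hat Z$.
\end{enumerate}

{\bf About von Neumann algebras.}
For a von Neumann subalgebra $N$ of a II$_1$ factor $P$ let $E_N$ be the trace preserving conditional expectation. If a group $\mathcal U$ of unitaries generates $N$, then $E_{N'\cap P}(a)$ lies in the weakly closed convex hull of $\{uau^*: u\in\mathcal U\}$, so that
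\begin{equation}\label{eq:avg}
\|a-E_{N'\cap P}(a)\|\le\sup_{u\in\mathcal U}\|[a,u]\|.
\end{equation}
We write $N_1\subseteq_\varepsilon N_2$ if $\dist(a,N_2)\le\varepsilon\|a\|$ for all $a\in N_1$. Distances always refer to the operator norm. We use the following theorems.
\begin{enumerate}
\item[(N1)] If $N_1\subseteq_\varepsilon N_2$ with $N_1$ hyperfinite and $\varepsilon<1/100$, then $vN_1v^*\subseteq N_2$ for a unitary $v\in(N_1\cup N_2)''$ with $\|v-1\|\le150\varepsilon$ \cite[Theorem~4.3]{Chr}.
\item[(N2)] If $N$ is a factor, then every von Neumann algebra between $1\otimes N$ and $P\vtensor N$ has the form $Q\vtensor N$ \cite{GK}.
\end{enumerate}

{\bf About minimal actions.}
An action $\alpha$ of $G$ on a II$_1$ factor $P$ is \emph{minimal} if $(P^G)'\cap P=\C$ and every irreducible representation occurs in $P$. An \emph{eigenmatrix} for $\sigma$ is an element $s\in P\otimes\End(V_\sigma)$ with $\alpha_g(s)=s\sigma_g$ for all $g$. Here and below, maps are applied to matrices entrywise and tensor factors $1$ are suppressed.

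A minimal action has a unitary eigenmatrix for every $\sigma\in\Irr(G)$. Indeed, let $W$ be the direct sum of $V_\sigma$ and a trivial representation of the same dimension. The center of $(P\otimes\End(W))^G$ lies in the span of the projections onto the two summands, and the corner between them consists of the eigenmatrices and is non-zero. So this algebra is a factor, in which the two projections have equal trace and are therefore equivalent.

\medskip
{\bf About spin systems.}
A \emph{spin system with symmetry} on $\Z^d$ is given by a Hilbert space $V$ of finite dimension $m\ge2$ and a closed subgroup $G\subseteq\Aut(\End(V))=\mathrm{PU}(V)$. Thus projective representations are allowed, and the kernel of the symmetry has been divided out. For $X\subseteq\Z^d$ consider the C$^*$-algebra $\aA_X:=\bigotimes_{x\in X}\End(V)$ with its trace $\tau$ and the product action $\alpha$. Let $R_X$ be its weak closure with respect to $\tau$, and put
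\[
\aB_X:=\aA_X^G,\qquad M_X:=R_X^G,\qquad E_X:=E_{R_X}.
\]
We omit the index if $X=\Z^d$. Note that $E_XE_Y=E_{X\cap Y}$ and that each finite permutation of $X$ is implemented by a unitary in $\aB_X$. For infinite $X$ we have the well-known relation (cf.~\cite{Was1})
\begin{equation}\label{eq:haag}
M_X'\cap R=R_{\Z^d\setminus X}.
\end{equation}
To see this, let $a\in M_X'\cap R$ and choose $a_0$ of finite support $Y$ with $\|a-a_0\|_2<\varepsilon$. If a finite permutation $p$ of $X$ moves $Y\cap X$ off itself, then $E_Y(p(a_0))=E_{\Z^d\setminus X}(a_0)$. Hence $\|a_0-E_{\Z^d\setminus X}(a_0)\|_2\le\|a_0-p(a_0)\|_2<2\varepsilon$. Since $\End(V)$ is a faithful self-conjugate representation of $G$, it follows that the action on $R_X$ is minimal.

If $\phi$ is any tracial state on $\aB$, then its $G$-invariant extension to $\aA$ is permutation invariant. By St{\o}rmer's theorem~\cite{Sto}, there is a probability measure $\mu$ on the density matrices on $V$ with
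\begin{equation}\label{eq:definetti}
\phi=\int\Tr(\varrho\,\cdot\,)^{\otimes\Z^d}\big|_{\aB}\;d\mu(\varrho).
\end{equation}
In particular, $\phi$ takes the value $\int\Tr(\varrho^k)\,d\mu$ on a $k$-cycle. On the product of the antisymmetrizing projections of $k$ disjoint sets of $m$ sites it takes the value $\int(\det\varrho)^k\,d\mu$.

\medskip
{\bf About dualities.}
Throughout, a second spin system with symmetry on the same lattice is given, and its data carry a tilde. We use the maximum norm on $\Z^d$ and write $K_\ell(S)$ for the set of sites at distance at most $\ell$ from a site or set $S$. A \emph{tail} is a non-increasing function $f\colon\mathbb N_0\to[0,\infty)$ tending to zero, and we put $\bar f(r):=\sum_{t\ge r}f(t)$.

\begin{Definition}
A $^*$-isomorphism $\beta\colon\aB\to\tB$ is a \emph{duality with tail $f$} if there are constants $C_\ell$ such that
\begin{equation}\label{eq:tail}
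\beta\bigl(\aB_{K_\ell(x)}\bigr)\subseteq_{C_\ell f(r)}\tB_{K_{\ell+r}(x)}\qquad\text{for all }x\in\Z^d,\ \ell,r\ge0,
\end{equation}
and likewise for $\beta^{-1}$. It is \emph{summable} if $f$ can be chosen summable, \emph{uniform} if $f$ can be chosen such that $C_\ell=1$ for all $\ell$, and of \emph{bounded spread} if $f$ can be chosen with finite support. It \emph{extends} if it is the restriction of a $^*$-isomorphism $\aA\to\tA$.
\end{Definition}

We use the same adjectives for isomorphisms $\aA\to\tA$, and a QCA is one of bounded spread. Bounded spread implies both summability and uniformity. For $d=1$ uniformity is the notion of approximate locality of~\cite{RWW}.

\section{Factor systems}\label{sec:fac}

Let $G$ and $\tG$ act minimally on II$_1$ factors $P$ and $\tP$, and let $\beta\colon P^G\to\tP^{\tG}$ be a $^*$-isomorphism. Choose unitary eigenmatrices $s(\sigma)$ over $P$ with $s(1)=1$. Their \emph{factor system} (see~\cite[Section~3]{SW}) consists of
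\[
\gamma_\sigma(b):=s(\sigma)\,b\,s(\sigma)^*,\quad b\in P^G,\qquad\omega(\sigma,\pi):=s(\sigma)s(\pi)s(\sigma\otimes\pi)^*,
\]
which are matrices over $P^G$. In such products the matrices labeled by $\sigma$ and $\pi$ act on different legs of $V_\sigma\otimes V_\pi$.

\begin{Definition}
An \emph{implementing family} for $\beta$ is a family of unitaries $\ts(\sigma)\in\tP\otimes\End(V_\sigma)$ with $\ts(1)=1$ and
\begin{equation}\label{eq:impl}
\ts(\sigma)\,\beta(b)\,\ts(\sigma)^*=\beta(\gamma_\sigma(b))\qquad\text{for all }b\in P^G.
\end{equation}
\end{Definition}

We shall obtain such families from the following lemma.

\begin{Lemma}\label{lem:split}
Let $Q$ be a von Neumann algebra and $w\in\tP\vtensor Q\otimes\End(V_\sigma)$ a unitary with $w\beta(b)w^*=\beta(\gamma_\sigma(b))$ for all $b\in P^G$. Then there is a unitary $\ts(\sigma)$ over $\tP$ satisfying~\eqref{eq:impl}. For each such unitary, $w=\ts(\sigma)t^*$ with a unitary $t\in Q\otimes\End(V_\sigma)$.
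\end{Lemma}

\begin{proof}
Let $\mathcal H$ be the space of columns $x\in\tP\otimes V_\sigma$ with $x\beta(b)=\beta(\gamma_\sigma(b))x$ for all $b$. By minimality, $x^*y$ is a scalar for $x,y\in\mathcal H$, and this defines an inner product. Orthonormal elements $x_i$ give orthogonal projections $x_ix_i^*$ of normalized trace $1/\dim V_\sigma$. Hence $\mathcal H$ has a finite orthonormal basis $x_1,\dots,x_k$, and $p:=\sum_ix_ix_i^*$ acts as the identity on $\mathcal H$. The columns of $(\id\otimes\psi)(w)$ lie in $\mathcal H$ for every $\psi\in Q_*$, so that $pw=w$. Therefore $p=1$ and $k=\dim V_\sigma$, and we may take $\ts(\sigma):=(x_1,\dots,x_k)$. Finally, the entries of $\ts(\sigma)^*w$ commute with $\tP^{\tG}$ and thus lie in $Q$.
\end{proof}

Let $\ts$ be an implementing family. The unitaries $\ts(\sigma)\ts(\pi)$ and $\beta(\omega(\sigma,\pi))\ts(\sigma\otimes\pi)$ both conjugate $\beta(b)$ to $\beta(\gamma_\sigma\gamma_\pi(b))$. Similarly, $\ts(\sigma)$ and $\tilde\alpha_h(\ts(\sigma))$ both satisfy~\eqref{eq:impl}. By minimality there are scalar unitary matrices $\Omega(\sigma,\pi)$ and $F(\sigma)_h$ such that
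\begin{gather}
\ts(\sigma)\ts(\pi)=\beta(\omega(\sigma,\pi))\,\ts(\sigma\otimes\pi)\,\Omega(\sigma,\pi),\label{eq:Omega}\\
\tilde\alpha_h(\ts(\sigma))=\ts(\sigma)F(\sigma)_h,\qquad h\in\tG.\notag
\end{gather}
Expand $\ts(\sigma)\ts(\pi)\ts(\rho)$ in the two possible ways and use
\[
\omega(\sigma,\pi)\omega(\sigma\otimes\pi,\rho)=\gamma_\sigma(\omega(\pi,\rho))\omega(\sigma,\pi\otimes\rho).
\]
This shows that $\Omega$ is a dual 2-cocycle. Its class depends only on $\beta$. Indeed, the other implementing families are $\ts(\sigma)k(\sigma)$ with scalar unitaries $k(\sigma)$, and they give the cohomologous cocycles. The other unitary eigenmatrices are $y(\sigma)s(\sigma)$ with $y(\sigma)$ unitary over $P^G$, and for them $\beta(y(\sigma))\ts(\sigma)$ gives the same $\Omega$.

Each $F(\sigma)$ is a representation of $\tG$ on $V_\sigma$. Applying $\tilde\alpha_h$ to~\eqref{eq:Omega} shows that $\Omega(\sigma,\pi)$ intertwines $F(\sigma)\otimes F(\pi)$ with $F(\sigma\otimes\pi)$. Thus $(F,\Omega)$ is a unitary monoidal functor $\Rep G\to\Rep\tG$ which is the identity on intertwiners.

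\begin{Lemma}\label{lem:equiv}
The functor $F$ is fully faithful. If $\beta^{-1}$ has an implementing family as well, then $F$ is an equivalence.
\end{Lemma}

\begin{proof}
Let $T$ intertwine $F(\sigma)$ with $F(\pi)$. Then $\ts(\pi)T\ts(\sigma)^*=\beta(y)$ for a matrix $y$ over $P^G$ with $y\gamma_\sigma(b)=\gamma_\pi(b)y$. Hence $T_0:=s(\pi)^*ys(\sigma)$ is a scalar matrix, and it intertwines $\sigma$ with $\pi$. As $s$ and $\ts$ commute with such intertwiners, we get $y=T_0$ and then $T=T_0$.

Now let $t$ be a unitary eigenmatrix over $\tP$ for $\rho\in\Irr(\tG)$. By assumption there is a unitary $v$ over $P$ with $\beta(vbv^*)=t\beta(b)t^*$ for all $b\in P^G$. By minimality, $v$ is an eigenmatrix for some $\pi\in\Rep G$, so that $v=ys(\pi)$ with $y$ unitary over $P^G$. Then $t^*\beta(y)\ts(\pi)$ commutes with $\tP^{\tG}$. It is therefore a scalar unitary, which intertwines $F(\pi)$ with $\rho$.
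\end{proof}

We write $\com(u,v):=uvu^*v^*$ for unitaries $u$, $v$. The entries of $\com(s(\sigma),s(\pi))$ lie in $P^G$. The construction of the lift in the next lemma is that of Schwieger and Wagner~\cite[Theorem~4.1]{SW}.

\begin{Lemma}\label{lem:lift}
The cocycle $\Omega$ is a coboundary if and only if
\begin{equation}\label{eq:com}
\beta\bigl(\com(s(\sigma),s(\pi))\bigr)=\com(\ts(\sigma),\ts(\pi))\qquad\text{for all }\sigma,\pi\in\Irr(G).
\end{equation}
If this holds and $F$ is an equivalence, then $\beta$ extends to a $^*$-isomorphism $\hat\beta\colon P\to\tP$. In this case the extensions of $\beta$ are exactly the maps $\hat\beta\alpha_g$, $g\in G$, and $\hat\beta\alpha_G\hat\beta^{-1}=\tilde\alpha_{\tG}$.
\end{Lemma}

\begin{proof}
Equation~\eqref{eq:Omega} for the pair $(\pi,\sigma)$ reads, on $V_\sigma\otimes V_\pi$,
\[
\ts(\pi)\ts(\sigma)=\beta\bigl(\com(s(\sigma),s(\pi))^*\omega(\sigma,\pi)\bigr)\,\ts(\sigma\otimes\pi)\,\Omega(\pi,\sigma)_{21}.
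\]
Comparing with~\eqref{eq:Omega}, we see that \eqref{eq:com} holds if and only if $\Omega$ is symmetric. The first claim follows from~(G1).

For the second claim we adjust $\ts$ so that $\Omega=1$. Each element of the $^*$-algebra $P_f$ of $G$-finite elements is uniquely a finite sum $\sum_{\sigma\in\Irr(G)}\Tr(y_\sigma s(\sigma))$ with $y_\sigma\in P^G\otimes\End(V_\sigma)$. Put
\[
\hat\beta\bigl(\Tr(ys(\sigma))\bigr):=\Tr\bigl(\beta(y)\ts(\sigma)\bigr).
\]
This formula then holds for reducible $\sigma$, too. We have
\[
\Tr(ys(\sigma))\Tr(zs(\pi))=\Tr\bigl(y\gamma_\sigma(z)\omega(\sigma,\pi)s(\sigma\otimes\pi)\bigr),
\]
so \eqref{eq:impl} and~\eqref{eq:Omega} show that $\hat\beta$ is multiplicative. It therefore maps $s(\sigma)^*=s(\sigma)^{-1}$ to $\ts(\sigma)^*$ and hence preserves the involution. For non-trivial $\sigma\in\Irr(G)$ the representation $F(\sigma)$ has no invariant vector by Lemma~\ref{lem:equiv}, so $\hat\beta$ preserves the trace. Consequently it extends to a normal embedding $P\to\tP$. The range contains $\tP^{\tG}$ and the entries of a unitary eigenmatrix for each element of $\Irr(\tG)$, and so it equals $\tP$.

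An automorphism of $P$ fixing $P^G$ pointwise maps $s(\sigma)$ to $s(\sigma)k(\sigma)$, where the $k(\sigma)$ are scalar unitaries with $k(\sigma\otimes\pi)=k(\sigma)\otimes k(\pi)$. By Tannaka duality it equals some $\alpha_g$. The same holds for $\tP$, and the remaining claims follow.
\end{proof}

\section{Extending a duality in dimension at least two}\label{sec:high}

\subsection{The extension theorem}

\begin{Theorem}\label{thm:high}
Let $d\ge2$ and let $\beta\colon\aB\to\tB$ be a duality with summable tail $f$. Then the following assertions hold:
\begin{enumerate}
\item[$1.$] $\beta$ extends to a $^*$-isomorphism $\hat\beta\colon\aA\to\tA$.
\item[$2.$] The extensions of $\beta$ are the maps $\hat\beta\alpha_g$, $g\in G$, and $\hat\beta\alpha_G\hat\beta^{-1}=\tilde\alpha_{\tG}$. In particular, $G\cong\tG$.
\item[$3.$] There are constants $C_\ell'$ with $\hat\beta(\aA_{K_\ell(x)})\subseteq_{C_\ell'\bar f(r)}\tA_{K_{6\ell+6+4r}(x)}$ for all $x$, $\ell$, $r$, and likewise for $\hat\beta^{-1}$. If $\beta$ has bounded spread, then $\hat\beta$ is a QCA.
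\end{enumerate}
\end{Theorem}

The proof rests on three lemmas, in which the hypotheses of the theorem are in force. The first one says that $\beta$ creates no strings between distant charges. It is the only place where a second lattice direction is needed.

\begin{Lemma}\label{lem:nostring}
For each $\ell\ge0$ there is a constant $D_\ell$ with the following property. Put $L:=2\ell+2$, and let $S$ consist of at most three sites on a line parallel to $e_1$, at mutual distances at least $L$. Then
\[
\beta\bigl(\aB_{K_\ell(S)}\bigr)\subseteq_{D_\ell\bar f(r)}\tB_{K_{3L+4r}(S)}\qquad\text{for all }r\ge0.
\]
\end{Lemma}

\begin{proof}
We treat $S=\{0,ne_1,-n'e_1\}$ with $n,n'\ge L$. The other cases follow by translating the construction and omitting paths. For $L\le j\le n$ put
\[
h_j:=\min(j-L,n-j),\qquad x_j:=je_1+h_je_2.
\]
For $L\le j<n$ let $T_j\in\aB_{K_{\ell+1}(x_j)}$ be a permutation unitary carrying $K_\ell(x_j)$ onto $K_\ell(x_{j+1})$. The $T_j$ are supported where the first coordinate exceeds $\ell$. Make the same construction from $-Le_1$ to $-n'e_1$, again with non-negative second coordinate, and let $U$ be the ordered product of all these unitaries. Then each $b\in\aB_{K_\ell(S)}$ of norm one has the form $b=Ub_0U^*$ with $b_0\in\aB_{K_{L+\ell}(0)}$.

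Put $\rho_j:=\ell+1+r+\lfloor h_j/2\rfloor$, and let $Y^+$ be the union of $K_{L+\ell+r}(0)$ and the cubes $K_{\rho_j}(x_j)$ along both paths. If $u$ is a unitary supported outside $Y^+$, then~\eqref{eq:tail} gives
\[
\|[\beta(b_0),u]\|\le2C_{L+\ell}f(r),\qquad\|[\beta(T_j),u]\|\le2C_{\ell+1}f(r+\lfloor h_j/2\rfloor).
\]
Along each path, $\lfloor h_j/2\rfloor$ takes each value at most four times. By the Leibniz rule and~\eqref{eq:avg},
\[
\|\beta(b)-E_{Y^+}\beta(b)\|\le(2C_{L+\ell}+32C_{\ell+1})\bar f(r).
\]
Replacing $e_2$ by $-e_2$ gives a set $Y^-$ with the same estimate. Since $E_{Y^+}E_{Y^-}=E_{Y^+\cap Y^-}$, it remains to show that $Y^+\cap Y^-\subseteq K_{3L+4r}(S)$.

By symmetry it suffices to consider a site $y\in Y^+$ with non-positive second coordinate. The claim is clear if $y\in K_{L+\ell+r}(0)$. If $y\in K_{\rho_j}(x_j)$, then $h_j\le\rho_j$, whence $h_j\le L+2r$ and $\rho_j\le L+2r$. As $\dist(x_j,S)\le L+h_j$, we obtain $\dist(y,S)\le3L+4r$.
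\end{proof}

We now send two of the three sites to infinity. Number the legs of $\aA^{\otimes3}$ by $0,1,2$ and let $G$ act diagonally. Let $\iota_n\colon\aA_{K_n(0)}^{\otimes3}\to\aA$ be the embedding that translates the legs by $0$, $3ne_1$, and $-3ne_1$. Put $\phi:=\tilde\tau\circ\beta$, and fix a free ultrafilter $\mathcal V$ on $\mathbb N$.

\begin{Lemma}\label{lem:limit}
There is a unital $^*$-homomorphism $\beta_\infty\colon(\aA^{\otimes3})^G\to\tA^{\otimes3}$ with the following properties:
\begin{enumerate}
\item[$1.$] $\beta_\infty(b\otimes1\otimes1)=\beta(b)\otimes1\otimes1$ for all $b\in\aB$.
\item[$2.$] If $b$ is trivial in one of the legs, then so is $\beta_\infty(b)$.
\item[$3.$] $\tilde\tau(\beta_\infty(b))=\lim_{\mathcal V}\phi(\iota_n(b))$ for all $b$ of finite support.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $b\in(\aA_{K_\ell(0)}^{\otimes3})^G$ have norm one. For $n\ge\ell$ put
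\[
\beta_n(b):=\tilde\iota_n^{-1}E_{K_n(\{0,\pm3ne_1\})}\beta\iota_n(b).
\]
If $n\ge3L+4r$, then Lemma~\ref{lem:nostring} yields
\[
\|\tilde\iota_n\beta_n(b)-\beta\iota_n(b)\|\le2D_\ell\bar f(r),\qquad
\dist\bigl(\beta_n(b),\tA_{K_{3L+4r}(0)}^{\otimes3}\bigr)\le D_\ell\bar f(r).
\]
The algebra in the second estimate is finite-dimensional and $\bar f(r)\to0$. Hence the bounded sequence $\beta_n(b)$ is totally bounded, and $\beta_\infty(b):=\lim_{\mathcal V}\beta_n(b)$ exists in norm. By the first estimate, $\beta_\infty$ is a contractive $^*$-homomorphism on the elements of finite support, and it extends by continuity. Assertions~1 and~3 are clear. Assertion~2 follows from Lemma~\ref{lem:nostring} applied to two of the three sites.
\end{proof}

\begin{Lemma}\label{lem:trace}
We have $\tilde\tau\circ\beta=\tau$ on $\aB$.
\end{Lemma}

\begin{proof}
Let $W_{ij}\in(\aA^{\otimes3})^G$ exchange the sites at the origin of the legs $i$ and $j$. The self-adjoint unitaries $u:=\beta_\infty(W_{01})$, $v:=\beta_\infty(W_{02})$, and $z:=\beta_\infty(W_{12})$ are trivial in the legs $2$, $1$, and $0$, respectively. They satisfy $zuz=v$ and $uvu=z$.

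Let $\mathcal S\subseteq\tA$ be the space of slices of $v$ by bounded functionals on the legs $1$ and $2$. By the first relation, $\mathcal S$ is also the space of slices of $u$. Regard $u$ as an element of $\tA\otimes\tA$. Slicing the second relation in leg $2$, we find for each $a\in\mathcal S$ an element $a^\sharp$ with $u(a\otimes1)u=1\otimes a^\sharp$. Thus
\[
u(a\otimes1)=(1\otimes a^\sharp)u,\qquad(a\otimes1)u=u(1\otimes a^\sharp).
\]
Applying $\id\otimes\tilde\tau$ shows that $e:=(\id\otimes\tilde\tau)(u)$ commutes with $\mathcal S$, so that $e\otimes1$ commutes with $u$. Since $e\in\mathcal S$, this gives $e\otimes1=1\otimes e^\sharp$. Hence $e$ is a scalar, and therefore $\tilde\tau(uv)=\tilde\tau(u)\tilde\tau(v)$.

Write $\phi$ as in~\eqref{eq:definetti} and put $\lambda:=\int\Tr(\varrho^2)\,d\mu$. By Lemma~\ref{lem:limit} we have just shown that $\int\Tr(\varrho^3)\,d\mu=\lambda^2$, that is,
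\[
\int\Tr\bigl(\varrho(\varrho-\lambda)^2\bigr)\,d\mu=0.
\]
So almost every $\varrho$ is $\lambda$ times a projection of rank $1/\lambda$. As $\phi$ is faithful, $\int\det\varrho\,d\mu>0$. The rank is therefore $m$, and $\phi=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
By Lemma~\ref{lem:trace}, $\beta$ extends to an isomorphism $M\to\tM$, and $\beta_\infty$ extends to a normal homomorphism $(R^{\vtensor3})^G\to\tR^{\vtensor3}$ that retains properties~1 and~2 of Lemma~\ref{lem:limit}. We apply Section~\ref{sec:fac} with $P=R$ and $\tP=\tR$.

Let $s_j(\sigma)$ be the copy of $s(\sigma)$ in leg $j$. For $j=1,2$ the unitary $w_j(\sigma):=s_0(\sigma)s_j(\sigma)^*$ is $G$-invariant and implements $\gamma_\sigma$ on the copy of $M$ in leg $0$. By Lemma~\ref{lem:split}, $\beta$ has an implementing family $\ts$, and
\[
\beta_\infty(w_j(\sigma))=\ts_0(\sigma)t_j(\sigma)^*
\]
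with unitaries $t_j(\sigma)$ over leg $j$. The same argument gives an implementing family for $\beta^{-1}$, so $F$ is an equivalence by Lemma~\ref{lem:equiv}. A matrix labeled by $\sigma$ commutes with a matrix labeled by $\pi$ if their entries lie in different legs. Hence
\begin{gather*}
\com(w_1(\sigma),w_2(\pi))=\com(s_0(\sigma),s_0(\pi)),\\
\com\bigl(\beta_\infty(w_1(\sigma)),\beta_\infty(w_2(\pi))\bigr)=\com(\ts_0(\sigma),\ts_0(\pi)).
\end{gather*}
This proves~\eqref{eq:com}, and Lemma~\ref{lem:lift} provides an extension $\hat\beta\colon R\to\tR$.

We turn to its locality. Let $a\in\aA_{K_\ell(x)}$ have norm one, and let $W_n\in\aB$ exchange $K_\ell(x)$ with its translate by $ne_1$. Then $a_n:=W_naW_n$ is a central sequence in $R$. Let $u\in\tA$ be a unitary of finite support outside $K_{3L+4r}(x)$. For large $n$, Lemma~\ref{lem:nostring} gives $\|[\beta(W_n),u]\|\le2D_\ell\bar f(r)$, and so
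\[
\bigl\|[\hat\beta(a),u]-\beta(W_n)[\hat\beta(a_n),u]\beta(W_n)\bigr\|\le4D_\ell\bar f(r).
\]
The subtracted term tends weakly to zero, because $\hat\beta(a_n)$ is a central sequence in $\tR$. Hence $\|[\hat\beta(a),u]\|\le4D_\ell\bar f(r)$, and \eqref{eq:avg} yields the estimate in assertion~3. The same argument applies to $\hat\beta^{-1}$, so $\hat\beta(\aA)=\tA$. If $f$ has finite support, the case $\ell=0$ shows that $\hat\beta$ is a QCA. Finally, every isomorphism $\aA\to\tA$ preserves the unique trace and extends to $R$. Assertion~2 thus follows from Lemma~\ref{lem:lift}.
\end{proof}

Let $\QCA(\aB)$ be the group of automorphisms of $\aB$ of bounded spread, and let $\QCA(\aA)_G$ be the normalizer of $\alpha_G$ in the group of QCA of $\aA$.

\begin{Corollary}\label{cor:seq}
For $d\ge2$ restriction gives a short exact sequence
\[
1\longrightarrow G\longrightarrow\QCA(\aA)_G\longrightarrow\QCA(\aB)\longrightarrow1.
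\]
\end{Corollary}

For on-site group symmetries, this reduces the classification problem in higher dimensions raised in~\cite{JSW,MLC} to the classification of ordinary QCA normalizing the symmetry. We do not address the latter problem.

\subsection{An example: long-range density interactions}\label{sec:example}

Let $d\ge1$ and let $f$ be a tail that is not summable. Take $V=\C^2$, $q=\mathrm{diag}(0,1)$, and $G=\{\Ad e^{itq}:t\in\mathbb R\}\cong\mathrm U(1)$. For $r\ge1$ and finite $Y\subseteq\Z^d$ put
\[
k(r):=\sum_{t\ge r}t^{1-d}\bigl(f(t)-f(t+1)\bigr),\qquad H_Y:=\frac12\sum_{x\ne y\in Y}k(|x-y|)\,q_xq_y.
\]
Then $k$ decreases to zero. Changing the order of summation gives, for some $c>0$,
\begin{equation}\label{eq:div}
\sum_{y\ne0}k(|y|)\ge c\sum_{t\ge1}t\bigl(f(t)-f(t+1)\bigr)=c\sum_{t\ge1}f(t)=\infty.
\end{equation}

Let $X=K_\ell(x_0)$. The algebra $\aB_X$ is spanned by the matrix units $|\xi\rangle\langle\eta|$, where $\xi,\eta\subseteq X$ are sets of occupied sites of equal size. For $Y\supseteq X$, the map $\Ad e^{iH_Y}$ multiplies such a matrix unit by a phase independent of $Y$ and by
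\[
\exp\Bigl(i\sum_{y\in Y\setminus X}c_yq_y\Bigr),\qquad c_y:=\sum_{x\in\xi}k(|x-y|)-\sum_{x\in\eta}k(|x-y|).
\]
Since $|\xi|=|\eta|$, we have $|c_y|\le|X|\,(k(n-\ell)-k(n+\ell))$ for $|y-x_0|=n>\ell$. Hence, with constants depending only on $\ell$ and $d$,
\[
\sum_{|y-x_0|>\ell+r}|c_y|\le C\sum_{n>\ell+r}n^{d-1}\sum_{t=n-\ell}^{n+\ell-1}t^{1-d}\bigl(f(t)-f(t+1)\bigr)\le C'f(r).
\]
It follows that $\beta:=\lim_Y\Ad e^{iH_Y}$ exists pointwise on $\aB$ and satisfies~\eqref{eq:tail}. Its inverse is obtained from $-H_Y$, so $\beta$ is a duality with tail $f$.

Suppose that $\beta$ has an extension $\hat\beta$, and let $a$ be the matrix unit that occupies the origin. As $\hat\beta$ fixes all $q_y$, we have $\hat\beta(a)=ag$, where $g:=a^*\hat\beta(a)$ commutes with all $q_y$. The $q_y$ generate a maximal Abelian subalgebra of $\aA$, and $g^*g=1-q_0$. Thus $g$ is a continuous function of modulus one on the compact space of subsets of $\Z^d\setminus\{0\}$.

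Represent $\aA$ on the Hilbert space whose basis consists of the finite subsets of $\Z^d$. There $\beta$ is implemented by the diagonal unitary $e^{iH}$, where $H=H_{\Z^d}$, and
\[
e^{-iH}\hat\beta(a)e^{iH}|\xi\rangle=g(\xi)\exp\Bigl(-i\sum_{y\in\xi}k(|y|)\Bigr)\,|\xi\cup\{0\}\rangle,\qquad0\notin\xi.
\]
This operator commutes with all finite permutations fixing the origin, so the coefficient depends only on $|\xi|$. Moving $\xi$ to infinity shows that it equals $g(\varnothing)$. By~\eqref{eq:div} there are finite sets $\xi_n$ escaping to infinity with $\sum_{y\in\xi_n}k(|y|)\to\pi$. Then $g(\xi_n)\to-g(\varnothing)$, contradicting continuity. Together with Theorem~\ref{thm:high} this gives:

\begin{Theorem}\label{thm:sharp}
Let $d\ge2$ and let $f$ be a tail. Then the following statements are equivalent:
\begin{enumerate}
\item[$(a)$] Every duality with tail $f$ between spin systems with symmetry on $\Z^d$ extends.
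\item[$(b)$] $\sum_rf(r)<\infty$.
\end{enumerate}
\end{Theorem}

\section{Extending a duality of spin chains}\label{sec:chain}

Let $d=1$ and let $\beta\colon\aB\to\tB$ be a uniform duality, so that \eqref{eq:tail} holds with $C_\ell=1$. No rate of decay is imposed on $f$.

\begin{Lemma}\label{lem:trace1}
We have $\tilde\tau\circ\beta=\tau$ on $\aB$.
\end{Lemma}

\begin{proof}
Fix $r$ with $f(r)<1/2$. Let $p_k\in\aB$ be the product of the antisymmetrizing projections of $k$ consecutive blocks of $m$ sites. Then $\beta(p_k)$ is at distance less than $1/2$ from a self-adjoint element supported on $km+1+2r$ sites. It is therefore equivalent to a non-zero projection supported on these sites. Writing $\phi:=\tilde\tau\circ\beta$ as in~\eqref{eq:definetti}, we obtain
\[
m^{-km}\ge\int(\det\varrho)^k\,d\mu=\phi(p_k)\ge\tilde m^{-(km+1+2r)}\qquad\text{for all }k.
\]
Hence $m\le\tilde m$, and $m=\tilde m$ by symmetry. The maximum $m^{-m}$ of $\det\varrho$ is attained only at $\varrho=1/m$. Multiplying by $m^{km}$ and letting $k\to\infty$ thus shows that $\mu$ has an atom there. Consequently $\tau\circ\beta^{-1}$ is dominated by a multiple of $\tilde\tau$. It extends to a normal tracial state on the factor $\tM$ and so equals $\tilde\tau$.
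\end{proof}

We may thus extend $\beta$ to an isomorphism $M\to\tM$. By Kaplansky's density theorem and weak compactness, every half-line $J$ satisfies
\begin{equation}\label{eq:half}
\beta(M_J)\subseteq_{f(r)}\tM_{K_r(J)},\qquad\tM_J\subseteq_{f(r)}\beta(M_{K_r(J)}).
\end{equation}
Let the indices $+$ and $-$ stand for $[0,\infty)$ and $(-\infty,0)$, and put
\[
N_\pm:=\beta(M_\pm),\qquad P_\pm:=N_\mp'\cap\tR,\qquad\nu(\beta):=\dim(P_+\cap P_-).
\]
The algebras $P_\pm$ are $\tG$-invariant, and $P_\pm^{\tG}=N_\pm$ by~\eqref{eq:haag}. Combining~\eqref{eq:half} with~\eqref{eq:avg} and~\eqref{eq:haag}, we get
\begin{align}
\|a-E_{P_+}(a)\|&\le2f(r)\|a\|&&\text{for }a\in\tR_{[r,\infty)},\label{eq:near1}\\
\|a-E_{[-r,\infty)}(a)\|&\le2f(r)\|a\|&&\text{for }a\in P_+.\label{eq:near2}
\end{align}
The mirrored estimates hold for $P_-$.

\begin{Lemma}\label{lem:cut}
The following assertions hold:
\begin{enumerate}
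\item[$1.$] $P_\mp=P_\pm'\cap\tR$, and every irreducible representation of $\tG$ occurs in $P_\pm$.
\item[$2.$] $\nu(\beta)$ is the index of an open subgroup of $\tG$.
\item[$3.$] If $\nu(\beta)=1$, then $\tR=P_+\vtensor P_-$ and $\tG$ acts minimally on both factors.
\end{enumerate}
\end{Lemma}

\begin{proof}
1.~Let $\rho\in\Irr(\tG)$ and let $t_r$ be a unitary eigenmatrix for $\rho$ over $\tR_{[r,\infty)}$. Then $y_r:=E_{P_+}(t_r)$ is an eigenmatrix over $P_+$, and $\|y_r-t_r\|\to0$ by~\eqref{eq:near1}. In particular, $\rho$ occurs in $P_+$. Now let $x$ be any eigenmatrix for $\rho$ over $P_+$ and let $a\in P_-$. The entries of $xy_r^*$ lie in $N_+$, so
\[
0=[a,xy_r^*]=[a,x]y_r^*+x[a,y_r^*].
\]
Since $\|[a,t_r^*]\|_2\to0$, we get $\|[a,x]\|_2=\lim_r\|[a,x]t_r^*\|_2=0$. The entries of eigenmatrices span a weakly dense subspace of $P_+$, and hence $P_-\subseteq P_+'\cap\tR$. The converse inclusion follows from $N_+\subseteq P_+$. The other sign is treated in the same way.

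2.~Choose $r$ with $2f(r)<10^{-3}$. By~\eqref{eq:near1}, (N1), and~(N2), there are a unitary $v\in\tR$ with $\|v-1\|\le0.15$ and a von Neumann algebra $Q\subseteq\tR_{(-\infty,r)}$ such that
\begin{equation}\label{eq:Q}
P_+=v\bigl(Q\vtensor\tR_{[r,\infty)}\bigr)v^*.
\end{equation}
For $a\in Q$, applying~\eqref{eq:near2} to $vav^*$ gives $\|a-E_{[-r,\infty)}(a)\|\le0.601\,\|a\|$. So $E_{[-r,\infty)}$ maps $Q$ injectively into $\tA_{[-r,r)}$, and $Q$ is finite-dimensional. By part~1, $P_+\cap P_-$ is the center of $P_+$ and hence is finite-dimensional. The action of $\tG$ on it is ergodic, because $N_+\cap N_-=\C$. Thus $\tG$ permutes its $\nu(\beta)$ minimal projections transitively.

3.~In this case $Q$ is a full matrix algebra, so \eqref{eq:Q} and part~1 give the tensor decomposition. Moreover, $N_\pm'\cap P_\pm=P_+\cap P_-=\C$.
\end{proof}

Suppose that $\nu(\beta)=1$. We apply Section~\ref{sec:fac} to $P=R_+$, $\tP=P_+$, and the restriction $\beta_+\colon M_+\to N_+$. Choose unitary eigenmatrices $s(\sigma)$ over $R_+$ and $t(\sigma)$ over $R_-$. The unitary $w(\sigma):=s(\sigma)t(\sigma)^*$ is $G$-invariant and implements $\gamma_\sigma$ on $M_+$. By Lemmas~\ref{lem:cut} and~\ref{lem:split}, $\beta_+$ has an implementing family $\ts$, and
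\begin{equation}\label{eq:w}
\beta(w(\sigma))=\ts(\sigma)\tilde t(\sigma)^*
\end{equation}
with unitaries $\tilde t(\sigma)$ over $P_-$. Starting instead from unitary eigenmatrices over $P_\pm$ and using $R=R_+\vtensor R_-$, we get an implementing family for $\beta_+^{-1}$. By Lemma~\ref{lem:equiv}, the functor associated with $\beta_+$ is a unitary monoidal equivalence
\[
(F_\beta,\Omega_\beta)\colon\ \Rep G\to\Rep\tG.
\]

\begin{Theorem}\label{thm:chain}
Let $\beta\colon\aB\to\tB$ be a uniform duality of spin chains with symmetry. Then the following statements are equivalent:
\begin{enumerate}
\item[$(a)$] $\beta$ extends.
\item[$(b)$] $\nu(\beta)=1$ and $\Omega_\beta$ is a coboundary.
\end{enumerate}
In this case the extension is unique up to $\alpha_G$, conjugates $\alpha_G$ to $\tilde\alpha_{\tG}$, and is uniform with tail~$4f$.
\end{Theorem}

\begin{proof}
If $\hat\beta$ is an extension, then $P_\pm=\hat\beta(R_\pm)$ by~\eqref{eq:haag}, and $\hat\beta(s(\sigma))$ is an implementing family with cocycle $1$. This proves~(b).

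Conversely, assume~(b), so that \eqref{eq:com} holds by Lemma~\ref{lem:lift}. The $s(\sigma)$ are also eigenmatrices over $R$, and we claim that \eqref{eq:impl} holds for all $b\in M$. It holds on $M_+$ by construction, and on $M_-$ because both sides equal $\beta(b)$. Furthermore,
\[
s(\sigma)w(\pi)s(\sigma)^*=\com(s(\sigma),s(\pi))\,w(\pi),
\]
while \eqref{eq:w} gives
\[
\ts(\sigma)\beta(w(\pi))\ts(\sigma)^*=\com(\ts(\sigma),\ts(\pi))\,\beta(w(\pi)).
\]
By~\eqref{eq:com}, equation~\eqref{eq:impl} therefore holds for the entries of $w(\pi)$. These entries generate $M$ together with $M_\pm$. Indeed, the elements $b_+s(\pi)_{ij}(t(\rho)_{kl})^*b_-$ with $b_\pm\in M_\pm$ and $\pi,\rho\in\Irr(G)$ span a weakly dense subspace of $R$, and by the Schur relations their $G$-averages are multiples of $b_+w(\pi)_{ik}b_-$ or zero. This proves the claim.

Thus $\ts$ is an implementing family for $\beta\colon M\to\tM$, with the same functor and cocycle. Lemma~\ref{lem:lift} gives an extension $\hat\beta\colon R\to\tR$ and the statements about $\alpha_G$. If $I$ is an interval and $a\in\aA_I$, then $\hat\beta(a)$ commutes with $\beta(M_J)$ for the two half-lines $J$ complementary to $I$. The argument for~\eqref{eq:near2}, applied on both sides, yields $\|\hat\beta(a)-E_{K_r(I)}\hat\beta(a)\|\le4f(r)\|a\|$. The same holds for $\hat\beta^{-1}$, and in particular $\hat\beta(\aA)=\tA$.
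\end{proof}

\begin{Remark}
For finite groups and bounded spread, a criterion in terms of Lagrangian algebras is given in~\cite{JSW}. Theorem~\ref{thm:chain} requires neither assumption.
\end{Remark}

\section{The special case of a connected symmetry group}\label{sec:conn}

We keep $d=1$ and first construct a duality for each class in $H^2(\hat Z,\T)$, where $Z$ is the center of $G$. Since $\hat Z$ is a finitely generated Abelian group, each class contains a bicharacter $c$, and the class is trivial if and only if $c$ is symmetric. The construction is a version of the Kennedy--Tasaki transformation~\cite{KT}. See~\cite{EBD} for finite Abelian groups and~\cite{Resh} for the analogous twist by a torus.

Divide the chain into the blocks $I_j:=[jm,(j+1)m)$. If $g=\Ad u\in G$, then $u^{\otimes m}/\det u$ depends only on $g$. This defines a unitary representation of $G$ that implements $\alpha$ on a block. Let $p_j(\chi)\in\aB_{I_j}$, $\chi\in\hat Z$, be the spectral projections of its restriction to $Z$. For an interval $J$ made up of blocks put
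\[
\Gamma_J:=\prod_{\substack{i<j\\ I_i,I_j\subseteq J}}\ \sum_{\chi,\chi'\in\hat Z}c(\chi,\chi')\,p_i(\chi)p_j(\chi')\in\aB_J.
\]
We write $Q_J$ for the total $Z$-charge of $J$, so that $h(Q_J)$ denotes the operator acting by $h(\chi)$ on the subspace of charge $\chi$. Adding a block $I$ at the right end of $J$ multiplies $\Gamma_J$ by $c(Q_J,Q_I)$, and adding it at the left end multiplies $\Gamma_J$ by $c(Q_I,Q_J)$. Both factors commute with $\aB_J$. Hence
\[
\kappa_c(b):=\Gamma_J^*\,b\,\Gamma_J,\qquad b\in\aB_J,
\]
defines an automorphism of $\aB$ that preserves all these $\aB_J$. It has bounded spread, and $\kappa_c\kappa_{c'}=\kappa_{cc'}$. We call $\kappa_c$ the \emph{Kennedy--Tasaki twist} by $c$.

\begin{Lemma}\label{lem:twist}
Let $\beta$ be a uniform duality with $\nu(\beta)=1$. Then $\beta\kappa_c$ is a uniform duality with $\nu(\beta\kappa_c)=1$, and $\Omega_{\beta\kappa_c}$ is cohomologous to $c\,\Omega_\beta$.
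\end{Lemma}

\begin{proof}
Uniformity is clear. Since $\kappa_c(M_\pm)=M_\pm$, the dualities $\beta$ and $\beta\kappa_c$ have the same algebras $P_\pm$. Say that $a$ has degree $\chi\in\hat Z$ if $\alpha_z(a)=\chi(z)a$ for all $z\in Z$. For $J=[0,nm)$ and $a\in\aA_J$ of degree $\chi$ put
\[
\psi(a):=\Gamma_J^*\,a\,\Gamma_J\;c(\chi,Q_J).
\]
We have $h(Q_J)a=a\,h(\chi Q_J)$ for every function $h$. If a block $I$ is added at the right, then $\Gamma_J^*a\Gamma_J$ is multiplied by $c(\chi,Q_I)^*$ and the last factor by $c(\chi,Q_I)$. So $\psi(a)$ does not depend on $n$. The same relation gives
\[
\psi(a)\psi(a')=c(\chi,\chi')\,\psi(aa')
\]
for $a'$ of degree $\chi'$, and $\psi(a)\psi(a')^*=\kappa_c(aa'^*)$ if $\chi'=\chi$. On each degree, $\psi$ is $G$-equivariant and isometric for both $\|\cdot\|$ and $\|\cdot\|_2$. It therefore extends, with these relations, to the homogeneous elements of $R_+$, and it agrees with $\kappa_c$ on $M_+$.

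It follows that $s_c(\sigma):=\psi(s(\sigma))$, $\sigma\in\Irr(G)$, are unitary eigenmatrices over $R_+$ with factor system
\[
\kappa_c\gamma_\sigma\kappa_c^{-1},\qquad c(\chi_\sigma,\chi_\pi)\,\kappa_c(\omega(\sigma,\pi)).
\]
An implementing family for $\beta_+$ with respect to $s_c$ is thus an implementing family for $(\beta\kappa_c)_+$ with respect to $s$. By~\eqref{eq:Omega}, its cocycle in the second role is $c$ times its cocycle in the first.
\end{proof}

These twists account for all dualities that fail to extend:

\begin{Theorem}\label{thm:conn}
Let $\beta\colon\aB\to\tB$ be a uniform duality of spin chains, and suppose that $G$ or $\tG$ is connected. Then $G\cong\tG$ and
\[
\beta=\theta\circ\kappa_c
\]
for a bicharacter $c$ on $\hat Z$ and a uniform isomorphism $\theta\colon\aA\to\tA$ conjugating $\alpha_G$ to $\tilde\alpha_{\tG}$. If $\beta$ has bounded spread, then $\theta$ is a QCA. The class $[c]\in H^2(\hat Z,\T)$ is determined by $\beta$, every class occurs, and $\beta$ extends if and only if $[c]$ is trivial.
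\end{Theorem}

\begin{proof}
Suppose that $\tG$ is connected. Then $\nu(\beta)=1$ by Lemma~\ref{lem:cut}, so the equivalence $F_\beta$ is defined, and $G\cong\tG$ by~(G2). If $G$ is connected, this argument applied to $\beta^{-1}$ shows that $\tG$ is connected as well.

Again by~(G2), $\Omega_\beta$ is cohomologous to a bicharacter $c$ on $\hat Z$. By Lemma~\ref{lem:twist} and Theorem~\ref{thm:chain}, $\beta\kappa_c^{-1}$ has an extension $\theta$ with the stated properties. Applied to the identity, the same two results and~(G1) show that $\kappa_c$ extends if and only if the dual cocycle $c$ is symmetric. Every element of $\hat Z$ is a central character, so this means that $[c]$ is trivial. This gives the extension criterion. If also $\beta=\theta'\circ\kappa_{c'}$, then $\kappa_{c/c'}$ extends, whence $[c]=[c']$. Finally, $\kappa_c$ itself has class $[c]$.
\end{proof}

For a finitely generated Abelian group, all alternating bicharacters are trivial if and only if the group is cyclic. Hence:

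\begin{Corollary}\label{cor:cyclic}
Let $G$ be connected. Then all uniform dualities defined on $\aB$ extend if and only if $\widehat{Z(G)}$ is cyclic. This is the case for $\mathrm U(n)$, $\mathrm{SU}(n)$, $\mathrm{SO}(n)$, and all compact connected simple Lie groups other than $\mathrm{Spin}(4n)$, $n\ge2$, for which there is exactly one non-trivial class. For $G=\T^n$ the classes form a torus of dimension $n(n-1)/2$.
\end{Corollary}

\begin{Remark}
Uniformity cannot be omitted from Corollary~\ref{cor:cyclic}. For $d=1$, the example of Section~\ref{sec:example} is a duality with symmetry group $\mathrm U(1)$ that does not extend.
\end{Remark}

\end{document}
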